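\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{A $(\log k)^{1/2+o(1)}$-approximation for minimum representations of key Horn functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Minimum representations of key Horn functions}
\institute{}
\maketitle

\begin{abstract}
A pure Horn function is key Horn if each of its bodies implies all variables. B\'erczi, Boros, \v{C}epek, Ku\v{c}era and Makino approximated the minimum number of clauses and the minimum number of literals of such a function within a factor $O(\log k)$, where $k$ is the largest size of a body. We give a deterministic polynomial time algorithm with ratio $O(\sqrt{\log k}\,(\log\log k)^4)$ for both measures. We also show that an exponent below $1/2$ would yield a sublogarithmic approximation, in quasi-polynomial time, for the feedback vertex number of digraphs in which this number is large.
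\end{abstract}

\section{Introduction}

A Boolean function usually has many conjunctive normal forms (CNFs), and it is a basic task to find a short one. For pure Horn functions this is also the task of compressing a rule base, a system of functional dependencies or a directed hypergraph. The number of distinct bodies can be minimized in polynomial time \cite{ADS,Maier}. We consider three measures for which minimization is NP-hard: the number of clauses (C), the number of bodies and clauses (BC), and the number of literals (L).

For general pure Horn functions of $n$ variables, (C) and (L) are hard to approximate within $2^{\log^{1-o(1)}n}$ \cite{BG}. Hammer and Kogan \cite{HK} obtained the ratio $n-1$ for (C) and $\binom n2$ for (L). The first was recently lowered to $(1/4+\delta)n$ for every fixed $\delta>0$ \cite{BCM}.

Much more is possible for \emph{key Horn} functions, in which every body implies all variables. When all bodies have size two, these are the hydra functions, for which (C) is NP-hard \cite{Kucera} and has a $2$-approximation \cite{SST}. For bodies of size at most $k$, B\'erczi, Boros, \v{C}epek, Ku\v{c}era and Makino \cite{BBCKM} gave $O(\log k)$-approximations for all three measures. As far as we know, these are the best published bounds.

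Our main result lowers the exponent of $\log k$ from $1$ to $1/2$; see Table~\ref{tab}. The bound is asymptotic, and its constant is large. We also relate the exponent $1/2$ to the directed feedback vertex set problem. We do not prove an unconditional matching lower bound.

\begin{table}[ht]
\centering
\caption{Approximation ratios for key Horn functions with $n$ variables and bodies of size at most $k$.}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Measure & B\'erczi et al.\ \cite{BBCKM} & This paper\\ \hline
(C), (BC) & $\min\{\lceil\log n\rceil+1,\lceil\log k\rceil+2,k\}$ & $O(\sqrt{\log k}\,(\log\log k)^4)$\\ \hline
(L) & $\min\{\frac{108}{17}\lceil\log k\rceil+2,k\}$ & $O(\sqrt{\log k}\,(\log\log k)^4)$\\ \hline
\end{tabular}
\end{table}

The algorithm of \cite{BBCKM} pays separately for each arc of an in-arborescence on the bodies, whereas an optimal representation may use the same clause on many of the $\log k$ scales of arc lengths. We reuse clauses too. The scales are cut into about $\sqrt{\log k}$ blocks, and the clauses to be reused are bought once per block. Within a block, their dependencies form digraphs with about $2^{\sqrt{\log k}}$ relevant vertices, and further clauses are needed to break the cycles. Rounding this feedback set problem loses a factor of about $\sqrt{\log k}$. However, an average clause of the optimum is charged for it in only $O(\log\log k)$ blocks.

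From \cite{BBCKM} we take the idea of leading all bodies to one smallest body, and of comparing with the clauses that the optimum needs in order to leave a set of bodies. Cycles are broken by the region growing method of Seymour \cite{Seymour}, made algorithmic by Even, Naor, Schieber and Sudan \cite{ENSS}; we prove the weighted version that we need. Our lifted linear program and its top-down rounding follow \cite{BCG,GKR,Rothvoss}, and our choice of sources is a form of the heavy child rule \cite{ST}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:lower} derives two properties of optimal solutions. The algorithms are in Section~\ref{sec:approx}, and the relation to feedback vertex sets is in Section~\ref{sec:fvs}.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be a set of $n$ variables. We write $B\to v$ for the pure Horn clause with \emph{body} $B$ and \emph{head} $v$, and $B\to H$ for the clauses $B\to v$ with $v\in H$. A CNF is viewed as a set of clauses. Trivial clauses with $v\in B$ are allowed in our constructions and are deleted at the end. \emph{Forward chaining} from $S\subseteq V$ repeatedly adds the head of a clause whose body is contained in the current set. We say that $S$ \emph{derives} $S'$ if the final set contains $S'$.

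A family $\cB$ of nonempty proper subsets of $V$ defines the key Horn function $h_\cB=\bigwedge_{B\in\cB}B\to(V\setminus B)$. For a CNF $\Phi$, the measure (C) is $|\Phi|$, the measure (BC) is $|\Phi|$ plus the number of distinct bodies, and (L) is $\sum_{(B\to v)\in\Phi}(|B|+1)$. The optima are denoted by $OPT_C$, $OPT_{BC}$ and $OPT_L$.

By \cite[Lemma 1]{BBCKM}, we may assume that no member of $\cB$ contains another, and then each measure has a minimum representation whose bodies are exactly the members of $\cB$. From now on a \emph{body} is a member of $\cB$, and all clauses have such bodies. A CNF then represents $h_\cB$ if and only if every body derives $V$.

The \emph{distance} $d(S,S')=|S'\setminus S|$ satisfies the triangle inequality, but is not symmetric. We say that $S$ is \emph{within $r$ of} $S'$ if $d(S,S')\le r$. A map $\pi$ has \emph{displacement} at most $r$ if every $g$ is within $r$ of $\pi(g)$.

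Let $k$ be the largest size of a body, and let $\log$ be the binary logarithm. Let $\ell$ be the least power of two with $\ell\ge\max\{\log k,2^{10}\}$, and put
\[
D=\lceil\sqrt\ell/\log^2\ell\rceil,\qquad N=\ell^{14D}.
\]
Then
\begin{equation}\label{eq:par}
\ln N\cdot\ln\ln N=O(\sqrt\ell)\qquad\text{and}\qquad (N+2)^D=2^{O(\ell)}=(k+1)^{O(1)}.
\end{equation}

\section{Lower bounds}\label{sec:lower}

All three measures will be reduced to the following \emph{rooted problem}. Given a nonempty family $\cR\subseteq\cB$ of \emph{roots}, find a CNF with as few clauses as possible in which every body derives some root.

Fix an optimal solution $\Phi^*$ and let $\mu=|\Phi^*|$. The algorithm will not need to know $\mu$. Since a body contains no other body, every non-root is the body of a clause of $\Phi^*$. So there are at most $\mu$ non-roots. For $Q\subseteq\cB$, let $\Phi^*[Q]$ consist of the clauses of $\Phi^*$ with body in $Q$.

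\begin{lemma}\label{lem:route}
Let $Q$ be a set of non-roots and $c\in Q$. There are a body $B\notin Q$ and a sequence $E$ of clauses of $\Phi^*[Q]$ with the following properties.
\begin{enumerate}
\item[(i)] $E$ is a run of forward chaining from $c$ in which every clause adds a new variable, and the final set contains $B$.
\item[(ii)] The body $c$ and all bodies of $E$ are within $|\Phi^*[Q]|$ of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\Psi=\emptyset$ and $b=c$, and let $S$ be the set derived from $b$ in $\Psi$. If $S$ contains no body outside $Q$, then it contains no root, so $\Phi^*$ has a clause $g\to v$ with $g\subseteq S$ and $v\notin S$. Here $g\in Q$, and the clause is not in $\Psi$. Add it to $\Psi$, set $b=g$, and repeat.

At all times, $c$ and every body of $\Psi$ derive $b$ in $\Psi$. In the end they therefore all derive a body $B\notin Q$, and so they are within $|\Psi|$ of it. Forward chaining from $c$ in $\Psi$ gives $E$. \qed
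\end{proof}

\begin{lemma}\label{lem:net}
Let $r>0$. For any set of bodies we can compute a map into $\cB$ that fixes the roots, has displacement at most $r$, and has at most $\ell\mu/r$ non-roots in its image. If the set has at most $\kappa\mu/r$ non-roots, where $\kappa\ge1$, then the image has at most $(2+\ln\kappa)\mu/r$.
\end{lemma}
\begin{proof}
A body within $r$ of a root is mapped to that root. Let $b$ be any other body. Forward chaining from $b$ in $\Phi^*$ needs more than $r$ steps to reach a root, so $r<\mu$. Moreover, $b$ is within $r$ of the bodies of the first $\lfloor r\rfloor+1$ clauses used. By averaging over the clauses, in any set of such bodies a fraction at least $r/\mu$ is within $r$ of one common body.

Cover the set greedily. After $\lceil(\mu/r)\ln\kappa\rceil$ steps at most $\mu/r$ bodies remain, which proves the second bound. For the first bound take $\kappa=\max\{1,r\}$ if $r<k$. If $r\ge k$, then every body is mapped to a root. \qed
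\end{proof}

We call such a map an \emph{$r$-net}.

\section{Approximability results for (C), (BC), and (L)}\label{sec:approx}

The algorithm builds an in-forest on the bodies whose arcs are \emph{links}. A link is a derivation that may be circular, provided that its cycles are covered fractionally. We first show how to turn links into clauses. We then compute cheap links on many scales at once, and finally assemble them into a solution.

\subsection{Links and their realization}

A \emph{scheme} consists of at most $N$ \emph{gates} and a set $Y\subseteq V$. Each gate $G$ has a \emph{center} $z_G$, which is a non-root, and a \emph{kernel} $K_G\subseteq z_G$. Each $v\in Y$ has a gate $s(v)$, its \emph{source}, and a \emph{length} $x_v\ge0$. The \emph{dependency digraph} on $Y$ has an arc $vw$ whenever $w\in K_{s(v)}$. Loops count as cycles. The length $x(\cdot)$ of a set, path or cycle is the sum of the lengths of its vertices.

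A \emph{link} of the scheme from a non-root $c$ to a body $a$ is a pair $(X,U)$ with $X\subseteq V$ and $U\subseteq Y$ such that
\begin{itemize}
\item $a$ and the kernels $K_{s(v)}$, $v\in U$, are subsets of $c\cup X\cup U$, and
\item every cycle of the dependency digraph inside $U$ has length at least $1$.
\end{itemize}
The link \emph{uses} the gates $s(v)$, $v\in U$. A scheme comes with a list of links, and no gate may be used by more than $D$ of them. With $\epsilon=\max_G|z_G\setminus K_G|$, the \emph{cost} of the scheme is
\begin{equation}\label{eq:cost}
|Y|+\sqrt\ell\,x(Y)+\epsilon\,(\#\text{gates}+\#\text{links})+\sum_{\text{links}}|X|.
\end{equation}
The \emph{direct link} from $c$ to $a$ is $(a\setminus c,\emptyset)$. It belongs to no scheme and costs $d(c,a)$.

We need two lemmas on digraphs. The case $O=U$ of the first also follows from Alon's theorem on disjoint cycles \cite{Alon}, up to constants.

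\begin{lemma}\label{lem:first}
Let a digraph on $U$ have nonnegative vertex lengths of sum $\xi$ such that every cycle has length at least $1$. Given $\emptyset\ne O\subseteq U$, we can find $o\in O$, $U'\subseteq U\setminus O$ and $X'\subseteq U$ with $|X'|\le32\xi$ such that all out-neighbours of $U'\cup\{o\}$ lie in $U'\cup X'$.
\end{lemma}
\begin{proof}
If $\xi<1$, the digraph is acyclic. Take $o\in O$ that reaches no other vertex of $O$, let $U'$ be the other vertices that it reaches, and let $X'=\emptyset$.

Let $\xi\ge1$, and let $f(v)$ be the least length of a path from $v$ to $O$. By averaging there is $r\in[0,1/4)$ for which $X_1=\{v:f(v)-x_v\le r<f(v)\}$ has size at most $4\xi$. Put $U_1=\{v:f(v)\le r\}$ and $U_0=U\setminus(U_1\cup X_1)$. The set $U_0$ misses $O$ and has no arc to $U_1$. If $U_1=\emptyset$, take any $o\in O$, $U'=U_0$ and $X'=X_1$.

Otherwise work in the digraph induced on $U_1$, where every vertex has a path to $O$ of length less than $1/4$. Let $I_u$ be the set of ends of the paths from $u$ of length less than $1/2$. For $u\ne v$ we cannot have both $v\in I_u$ and $u\in I_v$. Hence $\sum_u x_u\,x(I_u\setminus\{u\})\le x(U_1)^2/2$, and some $u$ has $x(I_u)\le\xi/2+1/4\le3\xi/4$.

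Let $g(v)$ be the least length of a path from $u$ to $v$. Choose $r'\in[1/4,1/2)$ for which $X_2=\{v:g(v)-x_v\le r'<g(v)\}$ has size at most $4\xi$. The set $U_2=\{v:g(v)\le r'\}\subseteq I_u$ meets $O$, and its out-neighbours in $U_1$ lie in $U_2\cup X_2$. Apply induction to $U_2$, then add $U_0$ to $U'$ and $X_1\cup X_2$ to $X'$. We get $|X'|\le24\xi+8\xi$. \qed
\end{proof}

For positive $w_1,\dots,w_q$ with sum $W$, let $\Ent(w)=\sum_i w_i\ln(W/w_i)$. This function is nondecreasing in each coordinate.

\begin{lemma}\label{lem:entropy}
Let a digraph consist of \emph{hubs} $1,\dots,q$ of length $0$ and weights $w_i>0$, and of \emph{elements} $v$ of lengths $x_v\ge0$. Suppose that each element has a single outgoing arc, which goes to a hub $i(v)$, that $\sum_{i(v)=i}x_v\le w_i$, and that every cycle has length at least $1$. Then we can find a set of $O(\Lambda(W+\Ent(w)))$ elements that meets all cycles, where $\Lambda=\ln\ln(2eW/\min_i w_i)$.
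\end{lemma}
\begin{proof}
The \emph{mass} $m(u)$ is $w_u$ for a hub and $x_u$ for an element. Put $\beta(u)=w_u$ for a hub and $\beta(u)=w_{i(u)}$ for an element. Consider the potential
\[
\sum_S\sum_{u\in S}m(u)\ln\frac{e\,m(S)}{\beta(u)},
\]
where $S$ runs over the strong components that contain a cycle. Such a component contains the hubs of its elements, so all terms are nonnegative. Initially the potential is $O(W+\Ent(w))$.

Take such a component $S$, put $M=m(S)$, and let $o$ be its heaviest hub. Let $f(u)$ be the least length of a path in $S$ from $o$ to $u$, not counting $u$. For $0\le r<1/2$ define
\[
\phi(r)=\sum_{\text{hubs }i:\,f(i)\le r}w_i+\sum_{\text{elements }v}\min\{x_v,\max\{0,r-f(v)\}\}.
\]
Define $\phi^{\rm rev}$ in the same way in the reversed digraph. Closed walks have length at least $1$, so $\phi(r)+\phi^{\rm rev}(r)\le M+w_o$. The rest of the argument is symmetric, so we may assume $w_o\le\phi(r)\le(M+w_o)/2$ for all $r<1/2$.

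The set $Z_r=\{v:f(v)\le r<f(v)+x_v\}$ has size equal to the right derivative of $\phi$. The function $-\ln\ln(eM/\phi(r))$ is nondecreasing and grows by at most $\Lambda$. Hence some $r$ satisfies
\[
|Z_r|\le4\Lambda\,\phi\ln(eM/\phi),\qquad\text{where }\phi=\phi(r).
\]
Indeed this holds with $2\Lambda$ for some $r$, and therefore with $4\Lambda$ at the midpoint of one of the linear pieces of $\phi$.

Delete $Z_r$. Now no arc of $S$ leaves $I=\{u:f(u)+x_u\le r\}$, and $o$ lies on no cycle. We have $m(I)\le\phi\le m(I\cup Z_r)$ and $\beta(u)\le w_o\le\phi$ on $S$. So the term of every $u\in I\cup Z_r$ drops by at least $m(u)\ln(M/\phi)$, the term of $o$ drops by $w_o$ more, and no term grows. The total drop is at least $\phi\ln(M/\phi)+w_o$. Since $\phi\le3M/4$ or $w_o\ge M/2$, this is at least $\frac15\phi\ln(eM/\phi)$. Repeating the step proves the lemma. \qed
\end{proof}

\begin{lemma}\label{lem:realize}
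Suppose that we are given schemes and direct links of total cost $\Gamma$ such that every non-root has a path of links to a root. Then we can find a solution of the rooted problem with $O(\Gamma)$ clauses in polynomial time.
\end{lemma}
\begin{proof}
Choose one outgoing link for each non-root so that these links form an in-forest directed to the roots. Start with the clauses $z_{s(v)}\to v$ for $v\in Y$ and the trivial clauses $z_G\to(z_G\setminus K_G)$, for all schemes.

We \emph{realize} the links one by one and maintain a partition of the non-roots into \emph{clusters}, which are singletons at first. Each cluster has one outgoing link, and these links form an in-forest. A cluster whose link is not yet realized is a singleton. The invariant is that, using only clauses with bodies in a cluster, each of its bodies derives all the others, and also the end of its link if that link is realized.

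Take an unrealized link $(X,U)$ from $c$ such that all links below $c$ are realized. Let $O$ consist of those $v\in U$ for which $z_{s(v)}$ is not in the subtree of $c$. If $O\neq\emptyset$, apply Lemma~\ref{lem:first} to the dependency digraph on $U$ and put $G=s(o)$. Replace the link by the link $(X\cup X'\cup(z_G\setminus K_G),U')$ from $c$ to $z_G$. We still have an in-forest, and $X$ has grown by at most $32x(U)+\epsilon$.

So assume that the centers of all used gates lie in the subtree of $c$, in the clusters $C_1,\dots,C_q$. Put
\[
U_i=\{v\in U:z_{s(v)}\in C_i\},\qquad K_i=\bigcap_{v\in U_i}K_{s(v)}.
\]
Lemma~\ref{lem:first}, applied on $U_i$ with $O=U_i$, gives a gate $G_i\in s(U_i)$ with $|K_{G_i}\cap U_i|\le32x(U_i)$.

Form a digraph with hubs $1,\dots,q$ and element set $U$, with arcs $vi$ for $v\in U_i$ and $iv$ for $v\in K_i\cap U$. The elements on any of its cycles form a cycle of the dependency digraph. So Lemma~\ref{lem:entropy}, with weights specified below, gives a set $Z\subseteq U$ meeting all cycles. Add the clauses with body $c$ and heads in
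\begin{equation}\label{eq:buy}
X\cup Z\cup\bigcup_i(z_{G_i}\setminus K_{G_i})\cup\bigcup_i\big((K_{G_i}\cap U)\setminus K_i\big).
\end{equation}
Order the hubs so that $i'$ precedes $i$ whenever $K_i\setminus Z$ meets $U_{i'}$. In this order, $c$ derives each $z_{G_i}$, hence all bodies of $C_i$, and hence $U_i$. So $c$ derives the end of the link. Merge all clusters on the paths from $C_1,\dots,C_q$ to $c$. The invariant is preserved, and in the end every body derives a root.

It remains to count the clauses. Call a variable \emph{shared} if it lies in $(K_{G_i}\cap U_{i'})\setminus K_i$ for some $i'\ne i$. Such a variable was already a head of a clause with body in $C_{i'}$. It was also a head in $C_i$. Indeed, it misses $K_G$ for some gate $G$ with $z_G\in C_i$, so it lies in $z_G\setminus K_G$ or in $z_{G_i}\setminus z_G$. Thus the merge lowers the number of pairs (cluster, head) by at least the number of shared variables. Only the other clauses can raise that number, so it suffices to count those.

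Fix a scheme and put $\xi=x(Y)$. A step with $q\ge1$ lowers the number of clusters containing a center of this scheme by at least $q-1$. Therefore the terms bounded by $\epsilon$ add up to $O(\epsilon(\#\text{gates}+\#\text{links}))$. The terms of order $x(U)$ add up to $O(D\xi)$.

If $\xi=0$, we can take $Z=\emptyset$. Otherwise give each gate $G$ the weight $x(s^{-1}(G))+\xi/N$, so that the total weight is at most $2\xi$. In Lemma~\ref{lem:entropy}, let $w_i$ be the weight of $s(U_i)$. Then $\Lambda=O(\ln\ln N)$, and the values of $W$ add up to at most $2D\xi$ over all links.

Let $w(C)$ be the weight of all gates with center in the cluster $C$. By the monotonicity of $\Ent$, the merge raises $\sum_Cw(C)\ln w(C)$ by at least $\Ent(w_1,\dots,w_q)$. This sum never decreases, and it grows by at most $2\xi\ln N$ in total. By \eqref{eq:par}, the sets $Z$ have total size $O(\xi\ln N\ln\ln N)=O(\sqrt\ell\,\xi)$. All terms are thus covered by \eqref{eq:cost}. \qed
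\end{proof}

\subsection{Leaving many regions at once}\label{sec:exit}

Consider scales $R_1<\dots<R_J$ in $[1/2,2k]$ with $R_{j+1}=\ell^{14}R_j$. Thus $J=O(\ell/\log\ell)$ and $J\le\ell$. Put
\[
\lambda_j=\ell^4R_j,\qquad\eps_j=R_j/\ell^4,\qquad r_j=R_j/\ell^6 .
\]
A \emph{request} of level $j$ consists of a set $\cZ$ of non-roots, called its \emph{region}, a \emph{start} $c\in\cZ$, and a non-root $t$ such that all members of $\cZ$ are within $\ell^7R_j$ of $t$. We \emph{serve} it by giving a link from $c$ to a body $a\notin\cZ$ with $d(c,a)\le\lambda_j$. We may instead \emph{reject} it at cost $\ell^3R_j$.

\begin{lemma}\label{lem:exit}
Suppose that each level $j$ has at most $\ell\mu/R_j$ requests, with pairwise disjoint regions. In polynomial time we can serve or reject every request so that the schemes, direct links and rejections have total cost $O(\sqrt\ell\log^2\ell)\,\mu$.
\end{lemma}

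The proof takes the rest of this subsection. Cut the levels into \emph{blocks} of $D$ consecutive levels, the last one possibly shorter. The number of blocks is $O(\sqrt\ell\log\ell)$.

\paragraph{Nodes.}
Let $\psi_1$ be the identity on $\cB$. Suppose that $\psi_j$ has displacement at most $r_j$. Let $\pi_j$ be $\psi_j$ followed by nets of radii $r_j,2r_j,4r_j,\dots,\eps_j$, each computed on the current image. Its displacement is at most $3\eps_j$. The set $\cA_j$ of non-roots in its image has size at most $\ell^5\mu/R_j$.

Let $\psi_{j+1}$ be $\pi_j$ followed by the map that sends each region of level $j$ to its body $t$ and fixes all other bodies. Its displacement is at most $3\eps_j+\ell^7R_j\le r_{j+1}$. All these maps fix the roots.

The \emph{node} of a request of level $j$ is $Q=\pi_j^{-1}(\cZ)$, and we write $c_Q$ for the start of the request. Nodes of different requests are regarded as distinct, even if they are equal as sets. Nodes of one level are disjoint. A node that meets a node of lower level contains it.

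\paragraph{Gates.}
Let $j$ be the first level of a block, and write $r=r_j$ and $\eps=\eps_j$. After the net of radius $2^ir$ there are at most $\kappa_i\mu/(2^ir)$ non-roots in the image, where $\kappa_0=\ell$ and $\kappa_{i+1}=2+\ln(2\kappa_i)\le3+\kappa_i/2$. Hence $\sum_{i=1}^{2\log\ell}\kappa_i=O(\log\ell)$.

The nets of radii $4r,\dots,\eps$ define a layered in-forest whose leaves are the points of the image after the net of radius $2r$. Every body is within $4r$ of its leaf. Keep only the trees whose top is a non-root. Measured by $d$, they have total length $O(\mu\log\ell)$ and height at most $2\eps$, and there are $O(\mu\log\ell/\eps)$ of them.

In each tree, cut the leaves in depth-first order greedily into maximal intervals whose paths to the top have a union of length at most $6\eps$. For each interval except the last, this union is longer than $4\eps$, and at most $2\eps$ of it is shared with earlier intervals. So there are $O(\mu\log\ell/\eps)$ intervals.

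Each interval defines a gate $G$ of the block. We identify $G$ with the set of bodies whose leaf is in the interval. Its center $z_G$ is the top of the tree, and its kernel is the intersection of $z_G$ and these leaves. Then
\begin{equation}\label{eq:gate}
\#\text{gates}=O(\mu\log\ell/\eps),\qquad|z_G\setminus K_G|\le6\eps,\qquad|K_G\setminus g|\le4r\quad(g\in G).
\end{equation}
Every node is a union of gates of its block. A gate that meets a node or a gate of an earlier block contains it.

\paragraph{Trees of small nodes.}
A node is \emph{small} if it contains at most $N$ gates of its block and at most $N$ members of the sets $\cA_i$ with $i$ in its block. If the block starts at level $j$, then there are $O(\ell^5\mu/R_j)$ such objects, and a rejection costs at most $\ell^{-11}NR_j$. So we reject all nodes that are not small, at total cost $O(\mu)$.

The nonempty small nodes of a block, ordered by inclusion and level, form trees with at most $D$ nodes on each downward path. An empty node is a tree by itself. We name a tree by its top node $T$.

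\paragraph{Candidates and sources.}
We next select the variables that may be reused. For a gate $G$, let $\omega(G)$ be the sum of $\lambda_i$ over the nonempty nodes of earlier blocks contained in $G$, where $i$ is the level of the node. A node $Q$ of level $j$ has the following \emph{items}:
\begin{itemize}
\item the kernel of each gate $G\subseteq Q$ of its block, with price $\ell(\omega(G)+4r)$, where $r$ is as in \eqref{eq:gate};
\item for each $i<j$, each $a\in\cA_i\cap Q$, with price $\ell\lambda_i$.
\end{itemize}
Choose $W_Q\subseteq V\setminus c_Q$ so as to minimize $|W_Q|$ plus the total price of the items not contained in $c_Q\cup W_Q$. This is a closure problem and is solved by a minimum cut \cite{Picard}. Comparison with the empty set shows that $|W_Q|$ is at most the total price of the items. On one level the kernels have total price $O(\ell^7\mu)$, and the other items have total price at most $\ell^{11}\mu$. Hence
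\begin{equation}\label{eq:cand}
\sum_Q|W_Q|=O(\ell^{12}\mu).
\end{equation}

For a gate $G$, let $\nu(G,v)$ be the number of nodes $Q\subseteq G$ of earlier blocks with $v\in W_Q$. For a tree $T$, let $V_T$ consist of the variables $v$ with $\nu(G,v)\ge1$ for some gate $G\subseteq T$ of its block. Let $s(v)$ be such a gate with $\nu(G,v)$ maximum. For a node $Q$ of the tree, put $V_Q=\{v\in V_T:s(v)\subseteq Q\}$.

Call $(G,v)$ \emph{misplaced} if $G$ lies in a tree $T$ of its block, $\Phi^*[G]$ has a clause with head $v$, $\nu(G,v)\ge1$, and $s(v)\ne G$ in that tree.

\begin{proposition}\label{prop:mis}
There are $O(\mu\log\ell)$ misplaced pairs in all blocks together.
\end{proposition}
\begin{proof}
If $(G,v)$ is misplaced, then a gate $G'$ of a later block that meets $G$ contains $T$. It thus contains both $G$ and $s(v)$, so $\nu(G',v)\ge2\nu(G,v)$. Therefore, among the misplaced pairs with $2^i\le\nu(G,v)<2^{i+1}$, those with the same $v$ have disjoint gates. The number of these pairs is at most $\mu$, and by \eqref{eq:cand} it is $O(\ell^{12}\mu/2^i)$. Now sum over $i\ge0$. \qed
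\end{proof}

\paragraph{Plans.}
Fix a tree $T$ and a node $Q$ of it, with level $j$, region $\cZ$ and start $c$. The \emph{options} of $Q$ are rejection, the direct link to a nearest body outside $\cZ$ if $c$ is within $\lambda_j$ of it, and the \emph{targets} $a\in(\cA_j\cap T)\setminus\cZ$ with $d(c,a)\le\lambda_j$. There are at most $N+2$ options.

Let $\zeta=(y,x)$ with $y,x\in[0,1]^{V_T}$, and put $\|\zeta\|=\sum_v(y_v+\sqrt\ell\,x_v)$. If the option $o$ is rejection or the direct link, let $f_{Q,o}(\zeta)$ be its cost. For a target $a$, let $f_{Q,a}(\zeta)$ be the minimum of $\sum_vb_v$ over nonnegative vectors $u,b$ on $V\setminus c$ such that $u$ vanishes outside $V_Q$ and
\begin{equation}\label{eq:lp}
\begin{aligned}
u_w+b_w&\ge1&&(w\in a\setminus c),\\
u_w+b_w&\ge u_v&&(v\in V_Q\setminus c,\ w\in K_{s(v)}\setminus c),\\
u_v&\le y_v&&(v\in V_Q\setminus c),\\
u_v&\le x(C)&&(v\in C,\ C\text{ a dependency cycle inside }V_Q\setminus c).
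\end{aligned}
\end{equation}
The function $f_{Q,o}$ is finite and nonincreasing, and it depends only on the coordinates in $V_Q$. A \emph{plan} for $T$ consists of a vector $\zeta$ and an option $o(Q)$ for each node. Its \emph{value} is $\|\zeta\|+\sum_Qf_{Q,o(Q)}(\zeta)$.

\begin{proposition}\label{prop:exist}
There are plans for all trees with total value $O(\sqrt\ell\log\ell)\,\mu$.
\end{proposition}
\begin{proof}
Reject each small node $Q$ with $|\Phi^*[Q]|>\lambda_j/2$, where $j$ is its level. This costs at most $2\mu/\ell$ per level. Below, $Q$ and $Q'$ range over the remaining small nodes.

\emph{Step 1: derivations.}
Let $Q^\circ$ consist of the bodies of $Q$ that are not within $3\eps_j$ of any body outside $Q$. If $c_Q\in Q^\circ$, apply Lemma~\ref{lem:route} to $Q^\circ$ and $c_Q$ to get $E_Q$ and $B_Q$. Otherwise let $E_Q$ be empty and $B_Q=c_Q$. In both cases $B_Q$ is within $3\eps_j$ of some body $B'\notin Q$. The body $a_Q=\pi_j(B')$ lies outside the region, and $d(B_Q,a_Q)\le6\eps_j$. Hence $c_Q$ and all bodies of $E_Q$ are within $\lambda_j$ of $a_Q$.

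We say that $Q$ \emph{uses} the clauses of $E_Q$. If one of them is also used by a node $Q'$ of level $j'>j$, then its body is in $(Q')^\circ$. Since $\lambda_j\le3\eps_{j'}$, we get
\begin{equation}\label{eq:inside}
a_Q\in\cA_j\cap Q'.
\end{equation}

Let $T$ be the tree of $Q$. If $a_Q\in T$, choose the target $a_Q$. Otherwise choose the direct link, which costs at most $|E_Q|+6\eps_j$. In this case, by \eqref{eq:inside}, no clause of $E_Q$ is used on a higher level of the block. So the direct links cost $O(\mu)$ per block.

\emph{Step 2: missed items.}
An item of $Q$ is \emph{touched} if it is the kernel of a gate containing a body of $E_Q$, or if it is some $a\in\cA_i\cap Q$ and a body of $E_Q$ is within $\lambda_i$ of it. It is \emph{missed} if it is touched and not contained in $c_Q\cup W_Q$.

A touched item of price $p$ has at most $p/\ell$ variables outside $c_Q$ and the heads of $E_Q$. Adding these heads and all missed items to $W_Q$ cannot improve the objective. So the missed items have total price at most $2|E_Q|$. Since $\sum_Q|E_Q|\le\ell\mu$, we obtain
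\begin{equation}\label{eq:missed}
\sum_Q\Big(\sum_{K_G\text{ missed}}\omega(G)+\sum_{a\in\cA_i\text{ missed}}\lambda_i\Big)\le2\mu.
\end{equation}

\emph{Step 3: the vectors.}
Let $Q$ have the target $a_Q$. For each gate $G$ with a touched kernel, let $g$ be its first body in $E_Q$, and call the variables of $K_G\setminus g$ \emph{errors} of $Q$. By \eqref{eq:gate}, all nodes together have $O(\mu)$ errors.

Let $U_Q$ consist of the heads $v$ of those clauses of $E_Q$ for which, with $G$ the gate containing the body, $K_G$ is not missed, $v\in V_T$, $s(v)=G$, and $v$ is not an error. If $v,w\in U_Q$ and $w\in K_{s(v)}$, then $w$ lies in the first body of $s(v)$ in $E_Q$, so $w$ is derived before $v$. Hence the dependency digraph is acyclic on $U_Q$. Put
\[
X'_Q=\bigcup_{v\in U_Q}K_{s(v)}\setminus(c_Q\cup U_Q)\subseteq W_Q,\qquad X_Q=X'_Q\cup\big(a_Q\setminus(c_Q\cup U_Q)\big).
\]
In each tree, let $y$ and $x$ be the characteristic vectors of $\bigcup_QU_Q$ and $V_T\cap\bigcup_QX'_Q$. The characteristic vectors $u$ of $U_Q$ and $b$ of $X_Q$ then satisfy \eqref{eq:lp}. For the last constraint, a cycle through $U_Q$ that avoids $c_Q$ must leave $U_Q$, and it does so at a vertex of $X'_Q$. The trees of a block are disjoint, so the vectors $y$ have total sum at most $\mu$ per block.

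\emph{Step 4: counting.}
The sets $a_Q\setminus B_Q$ have total size $O(\mu)$. Every other variable of $X_Q$, and every variable of $X'_Q$, is an error or the head of a clause of $E_Q$. Consider such a head $v$ that is not an error. Let $e$ be its clause and $G$ the gate containing the body of $e$.

Call $e$ \emph{fresh} in this block if it was not used in an earlier block, or if $\nu(G,v)=0$ and $v$ is in $W_{Q''}$ for some node $Q''\supseteq G$ of this block. In the second case, $\nu(G',v)\ge1$ for all later gates $G'$ containing the body of $e$. So each clause is fresh in at most two blocks. Since $v\notin U_Q$, one of the following holds.
\begin{enumerate}
\item[(a)] The clause $e$ is fresh, or $(G,v)$ is misplaced. By Proposition~\ref{prop:mis} there are $O(\mu\log\ell)$ such clauses and pairs, summed over the blocks. Each of them concerns one tree and at most $D$ nodes.
\item[(b)] The clause $e$ is not fresh and $K_G$ is missed. Then $e$ was used by a node of an earlier block contained in $G$, and $G$ has at most $\omega(G)$ such clauses. By \eqref{eq:missed}, this case occurs for at most $2\mu$ pairs $(Q,e)$.
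\item[(c)] The clause $e$ is not fresh and $\nu(G,v)=0$. Then $v\notin W_Q$, so $v\notin X'_Q$ and $v\in a_Q$.
\end{enumerate}

In case (c), $Q$ is the last node of the block to use $e$ for at most $\mu$ pairs $(Q,e)$ per block. Otherwise let $Q'$ be the next one. By \eqref{eq:inside}, $a_Q$ is a touched item of $Q'$. It is missed, because $v\notin W_{Q'}$ and a head of $E_{Q'}$ is not in $c_{Q'}$.

For a fixed missed item $a\in\cA_j$, consider the clauses of $E_{Q'}$ whose head is in $a$ and whose body is within $\lambda_j$ of $a$. If $g$ is the body of the first of them, then all their heads lie in $a\setminus g$. So there are at most $\lambda_j$ such clauses. The pair $(Q',e)$ determines $Q$, so by \eqref{eq:missed} this accounts for at most $2\mu$ further pairs.

Case (c) does not affect $x$, so the vectors $x$ have total sum $O(\mu\log\ell)$. The sets $X_Q$ have total size $O(D\mu\log\ell)$ plus $O(\mu)$ per block. Adding up proves the proposition. \qed
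\end{proof}

\begin{proposition}\label{prop:find}
If a tree $T$ has a plan of value $\Gamma$, then we can find one of value at most $14\Gamma\ln\ell+\ell^{-13}|V_T|$ in polynomial time.
\end{proposition}
\begin{proof}
A \emph{history} $\sigma$ at a node $Q$ is a choice of options for $Q$ and all its ancestors. By \eqref{eq:par} there are polynomially many histories. For each of them introduce $p_\sigma\ge0$ and a vector $\zeta_\sigma$ with entries in $[0,1]$, indexed by the coordinates in $V_Q$. Add an empty history above the top, with $p_\emptyset=1$ and a vector $\zeta_\emptyset$ on $V_T$.

Whenever $\sigma$ is a history at the parent of $Q$, or $\sigma=\emptyset$ and $Q=T$, require
\[
\sum_op_{\sigma o}=p_\sigma,\qquad\sum_op_{\sigma o}\zeta_{\sigma o}=p_\sigma\zeta_\sigma|_{V_Q},
\]
where $o$ runs over the options of $Q$. Minimize $\|\zeta_\emptyset\|+\sum p_{\sigma o}f_{Q,o}(\zeta_{\sigma o})$. Each history has its own copy of \eqref{eq:lp}. After multiplying its variables by the corresponding $p$, we have a linear program. The cycle constraints can be separated by shortest path computations, so it is solvable in polynomial time. Its optimum is at most $\Gamma$.

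Choose options from the top down, extending $\sigma$ by $o$ with probability $p_{\sigma o}/p_\sigma$. Let $\hat\zeta$ be the coordinatewise maximum of the vectors of the chosen histories. As the functions $f_{Q,o}$ are nonincreasing, the expectation of $\sum_Qf_{Q,o(Q)}(\hat\zeta)$ is at most the second term of the objective.

The nodes $Q$ with $v\in V_Q$ form a path from the top. Along this path each coordinate belonging to $v$ is a martingale in $[0,1]$, starting at its value $\alpha$ in $\zeta_\emptyset$. By Doob's inequality, its maximum is at least $\theta$ with probability at most $\alpha/\theta$. So the maximum has expectation at most $\eta+\alpha\ln(1/\eta)$ for every $\eta\in(0,1)$. Taking $\eta=\ell^{-14}$ gives the bound in expectation.

Each coordinate of $\hat\zeta$, and each term $f_{Q,o}(\zeta_{\sigma o})$, is determined by a single history. Conditional expectations can therefore be computed, and the choice can be made deterministic. \qed
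\end{proof}

\medskip\noindent\textbf{Procedure 1 (serving requests).}
\begin{enumerate}
\item Compute the nodes and the gates, and reject the nodes that are not small.
\item Compute the sets $W_Q$, and the sources in each tree.
\item For each tree find a plan by Proposition~\ref{prop:find}, and round it to a scheme as described next.
\end{enumerate}

\begin{proof}[of Lemma~\ref{lem:exit}]
By \eqref{eq:cand} we have $\sum_T|V_T|=O(\ell^{13}\mu)$. Propositions~\ref{prop:exist} and~\ref{prop:find} therefore give plans of total value $O(\sqrt\ell\log^2\ell)\mu$.

Given the plan of $T$, form a scheme with the gates inside $T$, the set $Y=\{v:y_v\ge1/2\}$ and the lengths $2x_v$. For a node with a target, take an optimal solution of \eqref{eq:lp}, and for $\theta\in(1/2,1]$ put
\[
U=\{v:u_v\ge\theta\},\qquad X=\{w:u_w<\theta\le u_w+b_w\}.
\]
By \eqref{eq:lp}, the pair $(X,U)$ is a link to the target. By averaging, some $\theta$ gives $|X|\le2\sum_wb_w$. This link uses only gates inside its node, so each gate is used by at most $D$ links.

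Thus all terms of \eqref{eq:cost} but the third add up to at most twice the value of the plan. A block starting at level $j$ has at most $2\ell\mu/R_j$ requests. By \eqref{eq:gate}, the third terms therefore add up to $O(\mu\log\ell)$ per block, and to $O(\sqrt\ell\log^2\ell)\mu$ in all. \qed
\end{proof}

\subsection{Clause and body-clause minimum representations}

Let $R$ run over the scales $1/2,1,2,\dots$, up to the first power of two that is at least $k$, and write $\lambda=\ell^4R$. A \emph{cover} of scale $R$ and order $i$ consists of a set $\cT$ of non-roots, called \emph{tokens}, and a map $\sigma:\cB\to\cT\cup\cR$ that fixes the roots. We require the following for every body $g$.
\begin{itemize}
\item There is a path from $g$ to $\sigma(g)$ made of links supplied by Lemma~\ref{lem:exit} and of further direct links, called \emph{connectors}, of total cost at most $2^iR$.
\item We have $d(g,\sigma(g))\le\rho_i$, where $\rho_i=2^i(R+128\lambda)-128\lambda$.
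\end{itemize}
An $R$-net of $\cB$ is a cover of order $0$ with at most $\ell\mu/R$ tokens.

\begin{lemma}\label{lem:cover}
Let $i<2\log\ell$. Suppose that each scale $R$ has a cover of order $i$ with token set $\cT$ of size at most $\ell\mu/R$. With $O(\log\ell)$ calls of Procedure 1 we can find covers of order $i+1$ for all scales. On each scale the new token set is a subset of $\cT$, of size at most $|\cT|/4$ plus the number of rejected requests of that scale.
\end{lemma}
\begin{proof}
Start a walk at every token. A walk at position $b$ \emph{visits} $\sigma(b)$. A token is \emph{crowded} once $512$ walks have visited it. A walk stops when it has visited a root, a crowded token or $64$ different tokens, or when its request is rejected.

The walks move in simultaneous steps. In a step, a walk at $b$ makes the request with start $b$, with $t=\sigma(b)$, and with the region
\[
\{g:\ \sigma(g)\text{ was visited by this walk, and }d(g,t)\le\rho_i+128\lambda\}.
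\]
If the request is served, the walk moves to the end of the link. The request is valid, since $\rho_i+128\lambda\le\ell^7R$.

Each region meets fewer than $2^{15}$ others of its scale. So the requests of a step can be split into $2^{15}$ classes with disjoint regions on each scale. Splitting them further by $\log R$ modulo $14\log\ell$, we handle one step with $O(\log\ell)$ calls.

Every walk stops within $128$ steps. Indeed, a served step either visits a new token or a root, or ends at distance more than $\rho_i+128\lambda$ from $t$. In the latter case $t$ is not visited again during the first $128$ steps, because each step moves by at most $\lambda$. So each kind of step occurs at most $63$ times.

The new token set $\cT'$ has three parts. The first consists of the crowded tokens, of which there are at most $64|\cT|/512$. The second contains the last token visited by each rejected walk. The third meets the set of visited tokens of every walk that has visited $64$ of them. To get it, choose each token with probability $1/16$ and add one token for each set that is not met. The expected size is at most $(1/16+e^{-4})|\cT|\le|\cT|/8$, and conditional expectations achieve this bound.

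Every walk now has a position $b$ with $\sigma(b)\in\cT'\cup\cR$. From a body $g$, go to $\sigma(g)$. If this is a token, follow its walk to such a position $b$, and go on to $\sigma(b)$. The connectors cost at most $2\cdot2^iR$, and the distance covered is at most $2\rho_i+128\lambda=\rho_{i+1}$. \qed
\end{proof}

\medskip\noindent\textbf{Procedure 2 (the rooted problem).}
\begin{enumerate}
\item Compute covers of order $0$ on all scales, and apply Lemma~\ref{lem:cover} $2\log\ell$ times. Let $\cT_R$ be the final token set of scale $R$.
\item Take all schemes and links supplied by Procedure 1. For each token in $\cT_R$, add the connectors on its path in the final cover of scale $2R$.
\item Turn the links into a CNF by Lemma~\ref{lem:realize}.
\end{enumerate}

\begin{lemma}\label{lem:rooted}
Procedure 2 is a polynomial time $O(\sqrt\ell\log^4\ell)$-approximation for the rooted problem.
\end{lemma}
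\begin{proof}
On the scale $1/2$ the initial net is the identity, so no connectors occur. On the last scale there are no tokens. Hence every non-root has a path to a root that follows the covers in increasing order of scale and uses only links from Step 2.

There are $O(\log^2\ell)$ calls of Procedure 1, of total cost $O(\sqrt\ell\log^4\ell)\mu$. Let $q_R$ be the number of rejected requests of scale $R$. Then $|\cT_R|\le\ell^{-3}\mu/R+q_R$. The connectors added for $\cT_R$ cost at most
\[
2\ell^2R\,|\cT_R|\le2\mu/\ell+\ell^3R\,q_R.
\]
There are $O(\ell)$ scales, so the connectors cost $O(\mu)$ plus at most the cost of the rejections. Lemma~\ref{lem:realize} completes the proof. \qed
\end{proof}

\begin{theorem}\label{thm:C}
For key Horn functions with bodies of size at most $k$, problems (C) and (BC) have a deterministic polynomial time approximation algorithm with ratio $O(\sqrt{\log k}\,(\log\log k)^4)$.
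\end{theorem}
\begin{proof}
Take a single root $B_0$, so that $\mu\le OPT_C$. Add $B_0\to(V\setminus B_0)$ to the output of Procedure 2. The result represents $h_\cB$. We have added at most $OPT_C$ clauses, because $B_0$ derives $V$ in every representation. The claim for (BC) follows from $OPT_{BC}=|\cB|+OPT_C$. \qed
\end{proof}

\subsection{Literal minimum representations}

For (L) we solve one rooted problem for each range of body sizes.

\begin{theorem}\label{thm:L}
For key Horn functions with bodies of size at most $k$, problem (L) has a deterministic polynomial time approximation algorithm with ratio $O(\sqrt{\log k}\,(\log\log k)^4)$.
\end{theorem}
\begin{proof}
Let $\alpha$ be the ratio in Lemma~\ref{lem:rooted}, let $B_0$ be a smallest body, and put $\delta=|B_0|$. In instance $0$ the only root is $B_0$. In instance $i\ge1$ the roots are the bodies of size less than $2^i\delta$. Let $\Phi_i$ be the output of Procedure 2 on instance $i$, for all $i$ with $2^i\delta\le k$.

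Let $\Phi^L$ be a literal minimum representation. Its clauses with bodies of size at least $2^i\delta$ solve instance $i$, since forward chaining can stop at the first root. Therefore
\[
\sum_i2^{i+1}\delta\,|\Phi_i|\le\alpha\sum_{(B\to v)\in\Phi^L}\ \sum_{i:\,2^i\delta\le|B|}2^{i+1}\delta\le4\alpha\,OPT_L.
\]

Build a CNF by going through the instances in decreasing order. When instance $i$ is reached, every body $B$ already derives a body $B'$ of size less than $2^{i+1}\delta$. For each clause $B\to v$ of $\Phi_i$, add $B'\to v$, which has at most $2^{i+1}\delta$ literals. After this every body derives a root of instance $i$, and the induction continues.

In the end every body derives $B_0$, and we add $B_0\to(V\setminus B_0)$. These clauses have at most $OPT_L$ literals, since every variable outside $B_0$ is a head in $\Phi^L$. The ratio is at most $4\alpha+1$. \qed
\end{proof}

\section{Clause minimization and directed feedback vertex sets}\label{sec:fvs}

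Let $G$ be a loopless digraph on $\{1,\dots,t\}$, where $t\ge2$, and let $\varphi$ be the least size of a vertex set meeting all its cycles. The algorithm of \cite{ENSS,Seymour} approximates $\varphi$ within $O(\log t\log\log t)$, and every constant factor is NP-hard \cite{OpenAI}. When $\varphi\ge t/\log t$, the ratio $\log t$ is trivial, and we know of no published algorithm that achieves $(\log t)^{1-\delta}$ in this range for a fixed $\delta>0$. We show that lowering the exponent in Theorem~\ref{thm:C} would give one, in quasi-polynomial time.

\begin{theorem}\label{thm:fvs}
If (C) has a polynomial time $O((\log k)^\gamma)$-approximation for key Horn functions, then $\varphi+t/\log t$ can be approximated within $O((\log t)^{2\gamma})$ in time $t^{O(\log t)}$.
\end{theorem}
\begin{proof}
Let $H=\lceil\log t\rceil+1\le t$, and take the complete $t$-ary tree of height $2H$. A node is \emph{even} or \emph{odd} according to its height. The leaves are variables, and $F_u$ is the set of leaves in the subtree of $u$. A node $u$ of height $2i+1$ or $2i+2$ has a set $J_u$ of $t^{2i}$ further variables, and $J_u=\emptyset$ for a leaf. A leaf \emph{owns} itself, and $u$ owns $J_u$.

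Put $K_u=\emptyset$ for the top node. For an even node $p$ with children $w_1,\dots,w_t$, and for an odd node $w$ with children $p_1,\dots,p_t$, define
\[
K_{w_a}=K_p\cup J_{w_a}\cup\bigcup_{a'a\in E(G)}F_{w_{a'}},\qquad K_{p_a}=K_w\cup F_{p_{a-1}},
\]
with $p_0=p_t$. The bodies are the sets $B_p=K_p\cup J_p$ for even $p$. Note that $B_p\cap F_p=\emptyset$.

Let $p,q$ be even nodes with $q$ outside the subtree of $p$, and let their lowest common ancestor $z$ have height $2i+1$ or $2i+2$. Then
\begin{quote}
$(*)$ either $F_p\subseteq B_q$, or $B_q\setminus B_p$ contains $t^{2i}$ variables whose owners have lowest common ancestor $z$ with $p$.
\end{quote}
Indeed, if $q=z$, take $J_z$. If $z\ne q$ is even, take $J_w$ for the child $w$ of $z$ above $q$. If $z$ is odd and $q$ is in the subtree of its child $p_a$, take $F_{p_{a-1}}$, which either contains $F_p$ or is disjoint from $B_p$. For a proper descendant $q$ of $p$, the set $B_q\setminus B_p$ contains some $J_w$. So no body contains another.

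\emph{Upper bound.} We show by induction on the height that, for even $p$, the bodies in the subtree of $p$ can be made to derive each other and $F_p$. A leaf $p$ needs only the clause $B_p\to p$. Let $p$ have height $2i+2$. For each child $w$ of $p$, with children $p_1,\dots,p_t$, add
\[
B_{p_{a-1}}\to J_{p_a}\ \ (1\le a\le t),\qquad B_{p_1}\to J_p,\qquad B_p\to J_w\cup F_{p_t}\cup J_{p_1}.
\]
The bodies below $w$ now derive each other and $B_p$. Also add $B_p\to F_{w_a}$ for each $a$ in a minimum feedback vertex set. Then $B_p$ derives $F_{w_a}$ for the other $a$ in topological order, and hence all bodies below $p$. We have added at most $(5+\varphi)t^{2i+1}$ clauses at $p$. Thus $OPT_C\le t^{2H}(6+H\varphi/t)$.

\emph{Lower bound.} Take a minimum representation. The \emph{position} of a clause is the lowest common ancestor of the node of its body and the owner of its head. For each node $p$ of height $2j$, where $1\le j<H$, run forward chaining from $B_p$ until a body $B_q$ outside the subtree of $p$ is obtained. All clauses used have their bodies in that subtree.

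Suppose first that $F_p\subseteq B_q$. Let $S$ consist of the children $w$ of $p$ such that no body below $w$ is obtained while $F_w$ is incomplete. If $w_{a'},w_a\notin S$ and $a'a\in E(G)$, then a body below $w_{a'}$ is obtained before any body below $w_a$. So $S$ is a feedback vertex set. For $w\in S$, all of $F_w$ is derived by clauses of position $p$. Charge $1$ to each of these, for a total of at least $\varphi t^{2j-1}$.

Otherwise $(*)$ gives $t^{2i}$ clauses whose position has height $2i+1$ or $2i+2$, where $i\ge j$. Charge $t^{2(j-i)}$ to each, for a total of $t^{2j}\ge\varphi t^{2j-1}$.

A clause receives at most $1+\sum_{j\le i}t^{2(j-i)}\le3$ in all. Hence $OPT_C\ge(H-1)t^{2H}\varphi/(3t)$, and also $OPT_C\ge|\cB|\ge t^{2H}$.

We conclude that $OPT_C=\Theta\big(t^{2H-1}H(\varphi+t/\log t)\big)$. The instance has size $t^{O(\log t)}$, and $\log k=O(\log^2t)$. The theorem follows. \qed
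\end{proof}

\section{Conclusions}

The number of clauses, the number of bodies and clauses, and the number of literals of a key Horn function can all be approximated within $(\log k)^{1/2+o(1)}$ in polynomial time. The square root balances the cost of buying the reusable clauses once per block against the cost of breaking their cyclic dependencies.

We have not determined the optimal ratio unconditionally. By Theorem~\ref{thm:fvs}, the exponent $1/2$ is optimal for (C) unless the feedback vertex number can be approximated within $(\log t)^{1-\delta}$ in quasi-polynomial time, for some $\delta>0$, on all $t$-vertex digraphs in which it is at least $t/\log t$. It also remains open how many of the factors $\log\log k$ can be removed.

\end{document}
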